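\documentclass{llncs}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\rail}[1]{%
 \foreach \g in {1,...,7}
  {\draw (\g,2)--(\g+0.125,2)--(\g+0.125,3) (\g-0.25,3)--(\g+0.25,3);}
 \foreach \g in {2,...,7}{\pgfmathsetmacro{\h}{ifthenelse(\g==#1,5,4)}
  \draw (\g-0.75,3)--(\g-0.75,\h)--(\g-0.25,\h)--(\g-0.25,3);}
 \draw (0.75,3)--(0.75,6)--(7.25,6)--(7.25,3);
 \draw[blue,thick] (#1-0.5,0)--(#1-0.5,5);}

\begin{document}

\title{Recognizing Bend-Bounded Path Graphs:\\ Staircases, Pins, and a Folded Ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph is $B_k$-VPG if it is the intersection graph of grid paths that bend at most $k$ times each. Chaplick, Jel\'{\i}nek, Kratochv\'{\i}l and Vysko\v{c}il proved that, for each fixed $k\ge0$, recognizing these graphs is NP-complete, and remains so when a representation with $k+1$ bends per path is supplied. We give a short proof of their theorem. A counting argument replaces their Noodle-Forcing Lemma, and a direct reduction from planar monotone 3-SAT replaces their use of an earlier reduction for grid intersection graphs.
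\end{abstract}

\section{Introduction}

This paper concerns the VPG graphs of Asinowski et al.~\cite{asinowski}. A \emph{path} is a simple curve made of finitely many horizontal and vertical segments. The \emph{segments of a path} are the maximal closed ones, so a path with $k$ bends has $k+1$ segments. A \emph{$B_k$-VPG representation} $R$ of a graph assigns to each vertex $v$ a path $R(v)$ with at most $k$ bends, so that two vertices are adjacent exactly when their paths meet. The graphs with such a representation form the class $B_k$-VPG. A representation is \emph{proper} if every common point of two paths is interior to a horizontal segment of one and to a vertical segment of the other. We allow real coordinates, since replacing them by their ranks moves a representation onto the integer grid and preserves properness.

Asinowski et al.\ conjectured that these classes form a strict hierarchy and that each is NP-complete to recognize. Chaplick, Jel\'{\i}nek, Kratochv\'{\i}l and Vysko\v{c}il~\cite{noodles} confirmed both conjectures, and showed that $B_k$-VPG recognition stays hard when a $B_{k+1}$-VPG representation is part of the input. For $k=0$, they redraw the clause gadget in Kratochv\'{\i}l's reduction for grid intersection graphs~\cite{kratochvil}. For larger $k$, they use their Noodle-Forcing Lemma, which makes a given arrangement of curves reappear, up to a deformation, in every representation of a larger graph. With it they build \emph{pins}, gadgets that use up $k$ bends and leave only a straight tip, and they combine three pins into a clothespin. We know of no other proof of the full theorem.

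We keep the plan of~\cite{noodles}, which is to settle $k=0$ and then replace vertices by pins, but we carry out both steps differently. Our pin does not force the shape of any prescribed path. It contains many paths, and counting shows that one of them has no bend to spare. For $k=0$ we draw a ladder whose one-bend representation comes from a single fold of the picture. Apart from elementary facts on planar graphs, the only result we import is the NP-completeness of planar monotone 3-SAT~\cite{deberg}.

Two other works are close to ours. Chakraborty, Das, Mukherjee and Sahoo~\cite{split} bound the number of bends from below by counting the sets of paths that one segment can meet. Their bounds lose a constant factor, and Lemma~\ref{lem:sight} is an exact form of their idea. Chakraborty and Gajjar~\cite{apex} gave a short hardness proof for grid intersection graphs by adding one vertex to a subdivided planar graph, and our ladder also uses this device. Their reduction is from a Hamiltonicity problem and does not supply a one-bend representation.

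Section~\ref{sec:sight} proves the counting lemma, and Section~\ref{sec:classes} uses it to separate the classes. Section~\ref{sec:hard} contains the reduction. Some by-products are collected at the end.

\section{Line-of-Sight Lemma}\label{sec:sight}

We first state a standard observation that goes back to Sinden~\cite{sinden}. A \emph{figure} is a connected union of finitely many closed straight segments, single points being allowed. A \emph{model} of a graph $H$ consists of a figure for each vertex, called a \emph{node}, and a figure for each edge, called a \emph{link}, such that
\begin{enumerate}
\item the nodes are pairwise disjoint,
\item each link meets the nodes of its two ends and no other node, and
\item two links can meet only inside a node.
\end{enumerate}

\begin{lemma}\label{lem:model}
A graph that has a model is planar.
\end{lemma}
\begin{proof}
Regard the union of all the figures as a plane graph. In each link take a shortest route between its two nodes. The interiors of these routes avoid the nodes and each other. Contracting the nodes therefore exhibits $H$ as a minor of a planar graph.
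\qed\end{proof}

The key lemma rests on the familiar fact that visibility in one direction gives a planar graph (see, e.g.,~\cite{visibility}).

\begin{lemma}[Line-of-Sight Lemma]\label{lem:sight}
Let $k\ge1$ and $N=6k+7$. Suppose we are given $k+1$ groups of $N$ paths each, with all the paths pairwise disjoint. Then we can choose one path from each group so that every horizontal or vertical segment meeting two chosen paths also meets a given path that was not chosen.
\end{lemma}
\begin{proof}
Two given paths \emph{see each other} if they are joined by a horizontal or vertical segment whose interior avoids all given paths. For each pair that can be joined in this way horizontally, fix one such segment. Two of these segments with a common interior point would coincide. They are thus the links of a model whose nodes are the given paths. By Lemma~\ref{lem:model} and Euler's formula, there are at most $3(k+1)N$ of them. The same holds vertically, so at most $6(k+1)N$ pairs see each other.

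There are $N^{k+1}$ ways to choose one path from each group, and a fixed pair occurs in at most $N^{k-1}$ of them. Since $6(k+1)N^k<N^{k+1}$, there is a choice in which no two chosen paths see each other. Suppose a horizontal or vertical segment met two chosen paths and no unchosen one. A shortest subsegment meeting two different chosen paths would then show that they see each other.
\qed\end{proof}

\section{Relations between classes}\label{sec:classes}

Fix $k\ge1$ and $N=6k+7$. For $i=0,\dots,k$, let
\[ Z_i=\{2Ni+2,\;2Ni+4,\;\dots,\;2Ni+2N\}. \]
For each $j\in Z_0\cup\dots\cup Z_k$, the \emph{mark} $M_j$ is the horizontal unit segment centered at $(j,0)$ if $j\in Z_0$, and at $(j,j)$ otherwise. The marks with $j\in Z_0$ are called \emph{gates}. For each $z=(z_0,\dots,z_k)\in Z_0\times\dots\times Z_k$, the \emph{staircase} $P_z$ is the path with $k$ bends that goes alternately up and to the right through
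\[ (z_0,-1),\ (z_0,z_1),\ (z_2,z_1),\ (z_2,z_3),\ \dots \]
and ends at $(z_k,z_k)$. Number its segments $0,\dots,k$. Segment $i$ lies on the line $x=z_i$ for even $i$ and on the line $y=z_i$ for odd $i$. The marks are pairwise disjoint, and $P_z$ meets exactly the marks $M_{z_0},\dots,M_{z_k}$; see Fig.~\ref{fig:pin}. Let $S_k$ be the intersection graph of all marks and staircases. We keep these names for its vertices.

\begin{theorem}\label{thm:stairs}
In every $B_k$-VPG representation of $S_k$, the path of some staircase has exactly $k+1$ segments, each meeting exactly one mark, and these $k+1$ marks are distinct.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:sight} to the paths of the marks, grouped by $Z_0,\dots,Z_k$. Let $M_{z_0},\dots,M_{z_k}$ be the chosen marks. The path of $P_z$ meets these $k+1$ marks and no other, so none of its segments meets two marks. As it has at most $k+1$ segments, the claim follows.
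\qed\end{proof}

In particular, $S_k$ is in $B_k$-VPG but not in $B_{k-1}$-VPG, which gives the separation result of~\cite{noodles}.

\begin{corollary}
All the inclusions $B_0\text{-VPG}\subset B_1\text{-VPG}\subset\cdots$ are strict.
\end{corollary}

\section{Hardness Results}\label{sec:hard}

We now prove the main theorem.

\begin{theorem}[Chaplick et al.~\cite{noodles}]\label{thm:main}
Fix $k\ge0$. Given a graph together with a $B_{k+1}$-VPG representation, it is NP-complete to decide whether the graph belongs to $B_k$-VPG.
\end{theorem}

A \emph{layout} of a CNF formula is a crossing-free drawing of the following kind. The variables are disjoint intervals of the $x$-axis. Each clause is a horizontal segment, joined to each of its variables by a vertical \emph{leg}. The clauses above the axis are \emph{positive} (they contain no negation), and those below it are \emph{negative} (all their literals are negated). De Berg and Khosravi~\cite{deberg} proved that satisfiability is NP-complete for formulas given with a layout, even with at most three literals per clause.

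Our first lemma settles the case $k=0$. Each clause will have to reach a horizontal spine through one of its variables, and each variable will block the spine either from above or from below.

\begin{lemma}\label{lem:ladder}
From a formula $\Phi$ with a layout, one can construct in polynomial time a graph $G_\Phi$ and a proper $B_1$-VPG representation of $G_\Phi$ such that
\begin{enumerate}
\item[(a)] if $\Phi$ is satisfiable, then $G_\Phi$ has a proper $B_0$-VPG representation;
\item[(b)] if $G_\Phi$ is an intersection graph of straight segments, then $\Phi$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
Discard unused variables, perturb the legs to have distinct $x$-coordinates, and trim each clause to its outermost legs. After stretching the axes, the $r$ legs have $x$-coordinates $2j+\frac12$ for $j=1,\dots,r$, and every clause is at distance at least $5$ from the $x$-axis. Put $m=2r+3$. For $g=2,\dots,m$, \emph{column $g$} is the strip $g-1<x<g$, and column $1$ is the rest of the plane. Indices are taken modulo $m$. The legs run down the middles of columns $3,5,\dots,m-2$, one in each.

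\smallskip\noindent\emph{The ladder.} We draw the following segments; see Fig.~\ref{fig:ladder}.
\begin{itemize}
\item The \emph{rungs} $d_g=\{g\}\times[-2,2]$ for $g=1,\dots,m$, and the \emph{spine} $[0,m-\frac12]\times\{0\}$. The spine meets every rung except $d_m$.
\item The \emph{upper rail}. For each $g$ it has a \emph{ledge} $t_g=[g-\frac14,g+\frac14]\times\{3\}$, a \emph{roof} $u_g$, and two vertical \emph{posts} that join $u_g$ to the right end of $t_{g-1}$ and to the left end of $t_g$. If column $g$ contains a leg of a positive clause, then $u_g$ is the segment of that clause, lengthened by $\frac14$ at both ends. All columns of the clause share this roof. Every other roof is \emph{private} to its column: it is $[g-\frac34,g-\frac14]\times\{4\}$ if $g\ne1$, while $u_1$ runs from $x=\frac34$ to $x=m+\frac14$ above all clauses.
\item For each $g$, a \emph{hook} from $d_g$ to $t_g$. It consists of two segments, through the points $(g,2)$, $(g+\frac18,2)$ and $(g+\frac18,3)$.
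\item The \emph{lower rail}, with ledges $t'_g$ and roofs $u'_g$, and its hooks. They are drawn in the same way below the axis, using the negative clauses.
\item For each clause, \emph{one} of its legs, joining its roof to the spine.
\item For each variable, a \emph{shield} $[p,q]\times\{\frac12\}$ or $[p,q]\times\{-\frac12\}$. Here $d_p$ and $d_q$ are the closest rungs that enclose all legs of this variable in the layout.
\end{itemize}
The shields are pairwise disjoint. Since the layout has no crossings, a post or a leg meets no roof other than its own. Let $G_\Phi$ be the intersection graph of these segments, except that a leg is never adjacent to a shield. This graph does not depend on which legs we choose or on which sides we put the shields.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42]
\rail{3}
\begin{scope}[yscale=-1]\rail{5}\end{scope}
\foreach \g in {1,...,7} {\draw (\g,2)--(\g,-2);}
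\draw[very thick] (0,0)--(6.5,0);
\draw[red,very thick] (2,-0.5)--(5,-0.5);
\begin{scope}[shift={(16,0)}]
\rail{3}
\begin{scope}[rotate=-90,yscale=-1]\rail{5}\end{scope}
\foreach \g in {1,...,7} {\draw (\g,2)--(\g,-\g)--(-2,-\g);}
\draw[very thick] (6.5,0)--(0,0)--(0,-6.5);
\draw[red,very thick] (2,-0.5)--(5,-0.5);
\end{scope}
\end{tikzpicture}
\caption{The ladder for $(v)\wedge(\neg v)$. On the left, the shield (red) crosses a leg (blue), which is not allowed. The fold on the right removes this crossing.}
\label{fig:ladder}
\end{figure}

\smallskip\noindent\emph{Proof of (a).} Take a satisfying assignment. Put the shields of true variables below the axis and the other shields above it. For each clause, choose a leg to a variable that satisfies it. Then no leg meets a shield, so the picture represents $G_\Phi$. Segments that meet are perpendicular, and lengthening all segments slightly makes the representation proper.

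\smallskip\noindent\emph{The fold.} For an arbitrary $\Phi$, choose any legs and remove the shields. Cut the picture along the $x$-axis and turn its lower half by the rotation $(x,y)\mapsto(y,-x)$. The two copies of the spine form one path, with a bend at the origin. Rejoin the halves of each rung $d_g$ into the path through $(g,2)$, $(g,-g)$ and $(-2,-g)$. These paths are pairwise disjoint, and all except $d_m$ cross the spine. Now put every shield back as $[p,q]\times\{-\frac12\}$. In the quadrant $x>0$, $y<0$ it meets only the rungs $d_p,\dots,d_q$. After a slight lengthening of all paths, we have a proper $B_1$-VPG representation of $G_\Phi$.

\smallskip\noindent\emph{Proof of (b).} Let $F$ be the graph whose vertices are the rungs, ledges and roofs, and whose edges are the hooks and posts. Column $g$ gives a chordless cycle
\[ Q_g=d_{g-1}\,t_{g-1}\,u_g\,t_g\,d_g\,t'_g\,u'_g\,t'_{g-1} \]
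of $F$. The graph $F-Q_g$ is connected. Indeed, the paths $t_jd_jt'_j$ with $j\notin\{g-1,g\}$ survive. Any two consecutive ones are still joined, because each column has at least one private roof. Finally, every surviving roof is attached to one of these paths. Thus, in any plane embedding of $F$, all of $F-Q_g$ lies on one side of $Q_g$, and the other side is a face (this is Tutte's argument for peripheral cycles~\cite{tutte}). Call this face \emph{cell $g$}. Since $d_g$ has degree two in $F$, its only incident faces are cells $g$ and $g+1$.

Now suppose that $G_\Phi$ is represented by straight segments. The rungs $d_1,\dots,d_{m-1}$ and the legs meet the spine in pairwise disjoint intervals, possibly single points. Call the interval of a leg its \emph{foot}. Let $\Pi$ be the graph-theoretic path that visits these rungs and the feet in their order along the spine. Add $\Pi$ to $F$, and join each foot to the roof of its clause. The resulting graph has a model: the nodes are the rungs, ledges, roofs and feet, and the links are the hooks, posts, legs and the parts of the spine between consecutive intervals. By Lemma~\ref{lem:model} it has a plane embedding, which we fix.

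Cut $\Pi$ at the rungs. Each piece, together with the legs attached to it, lies in one face of $F$. This face is incident with a rung, so it is a cell. Hence rungs that are consecutive on $\Pi$ share a cell, and $\Pi$ visits $d_1,\dots,d_{m-1}$ in this order or its reverse. Moreover, the foot of a clause $C$ lies in a cell $g$ incident with the roof of $C$. This means that column $g$ contains a leg of $C$ in the layout, and we say that $C$ \emph{selects} the variable of that leg. As $3\le g\le m-2$, cell $g$ is incident with neither $d_1$ nor $d_{m-1}$, so it contains no end piece of $\Pi$. The foot of $C$ therefore lies between $d_{g-1}$ and $d_g$ on the spine.

Suppose that a positive and a negative clause select the same variable, and let $d_p$ and $d_q$ be the outermost rungs of its shield. Both feet lie between $d_p$ and $d_q$. Let $W$ be the shortest part of the spine containing both feet. Take as nodes $d_p$, $d_q$, $W$ and the two rails. They are joined by ten links:
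\begin{itemize}
\item four hooks join $d_p$ and $d_q$ to the rails;
\item the two legs join $W$ to the rails;
\item two parts of the spine join $W$ to $d_p$ and to $d_q$;
\item the shield joins $d_p$ to $d_q$;
\item the rung $d_m$ with its hooks joins the two rails.
\end{itemize}
This is a model of $K_5$, contrary to Lemma~\ref{lem:model}. So we satisfy $\Phi$ by making true exactly the variables selected by positive clauses.
\qed\end{proof}

To pass to larger $k$, we enclose the staircases in a ring that they can leave only through the gates. The staircase of Theorem~\ref{thm:stairs} then has only one segment with which to meet its neighbors outside.

\begin{lemma}\label{lem:pin}
Fix $k\ge1$. From any graph $G$ one can construct in polynomial time a graph $G^{(k)}$ such that
\begin{enumerate}
\item[(a)] a proper $B_j$-VPG representation of $G$ can be turned in polynomial time into a $B_{k+j}$-VPG representation of $G^{(k)}$;
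\item[(b)] if $G^{(k)}$ is in $B_k$-VPG, then $G$ is in $B_0$-VPG.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=2N(k+1)$ be the largest element of $Z_k$. Our \emph{pin} consists of the marks and staircases of Section~\ref{sec:classes} and the following segments; see Fig.~\ref{fig:pin}.
\begin{itemize}
\item The \emph{ring}, which is the boundary of $[-\frac52,L+\frac52]\times[0,L+2]$ with each side cut into unit segments. The gates are among these segments.
\item The segment $\{0\}\times[1,L+1]$ and the segments $[0,i]\times\{i\}$ for $i\in Z_1\cup\dots\cup Z_k$. Together with the marks other than gates, they form the connected \emph{core}.
\item Two \emph{spokes}, $\{0\}\times[0,1]$ and $\{0\}\times[L+1,L+2]$, joining the core to the ring.
\item Two \emph{handles}, $\{-2\}\times[-1,0]$ and $\{2N+2\}\times[-1,0]$.
\end{itemize}
Each spoke and each handle meets one segment of the ring. These four segments are pairwise disjoint, and spokes alternate with handles around the ring. A staircase meets no spoke and no handle, and its gate is the only ring segment that it meets.

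Call the staircases and the handles \emph{ports}. To form $G^{(k)}$, take a copy of the intersection graph of the pin for each vertex of $G$. For each edge $vw$ of $G$, make every port of $v$ adjacent to every port of $w$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.18,font=\small]
\draw (-2.5,0) rectangle (20.5,20);
\draw[gray] (0,1)--(0,19);
\foreach \j in {8,10,...,18}{\draw[gray] (0,\j)--(\j,\j);
 \draw[line width=2pt] (\j-0.5,\j)--(\j+0.5,\j);}
\foreach \j in {2,4,6} {\draw[line width=2pt] (\j-0.5,0)--(\j+0.5,0);}
\draw[very thick] (0,0)--(0,1) (0,19)--(0,20);
\draw[red,thick] (-2,0)--(-2,-3) (8,0)--(8,-3);
\draw[blue,thick] (4,-3)--(4,10)--(16,10)--(16,16);
\node[right] at (20.5,10) {ring};
\node[left] at (-2,-2.2) {handle};
\node[right] at (8,-2.2) {handle};
\node[above] at (0,20) {spoke};
\node at (11.5,1.6) {gates};
\end{tikzpicture}
\caption{A pin for $k=2$, with only three marks per group. The marks are bold, the rest of the core is gray, and one staircase is shown in blue.}
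\label{fig:pin}
\end{figure}

\smallskip\noindent\emph{Proof of (a).} Put the given representation $R$ on the integer grid and magnify it by a large constant depending on $k$. At one end of each path $R(v)$, place a copy of the pin, rotated so that its ports point along $R(v)$. Prolong the ports as a bundle of parallel curves that follows $R(v)$ to its other end. Each port gains at most $j$ bends. Two ports of the same pin meet in the bundle only if they left the ring on the same line, and then they were already adjacent. Since $R$ is proper, the ends and bends of a path are far from all other paths. Thus the copies for $v$ and $w$ meet only near crossings of $R(v)$ and $R(w)$, and there every port of $v$ crosses every port of $w$.

\smallskip\noindent\emph{Proof of (b).} Take a $B_k$-VPG representation of $G^{(k)}$. For each vertex $v$ of $G$, let $P(v)$ be the path given by Theorem~\ref{thm:stairs} in the pin of $v$, and let $s(v)$ be its unique segment that meets a gate. Any other segment $s$ of $P(v)$ meets a mark in the core, and it avoids the ring, the spokes and the handles.

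We claim that such an $s$ cannot meet $P(w)$ for a neighbor $w$ of $v$. Suppose that it does. Take as nodes $P(w)$, the core of $v$, and the four ring segments of $v$ that carry a spoke or a handle. Take as links the two spokes, the two handles (both of which meet $P(w)$), the four remaining arcs of the ring, and $s$. This is a model of $K_{3,3}$, in which one side consists of the core and the two ring segments carrying handles. This contradicts Lemma~\ref{lem:model}.

If $vw$ is an edge, then $P(v)$ and $P(w)$ have a common point. By the claim, applied to both $v$ and $w$, this point lies on $s(v)$ and on $s(w)$. If $vw$ is not an edge, then $P(v)$ and $P(w)$ are disjoint. So the segments $s(v)$ form a $B_0$-VPG representation of $G$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The problem is in NP, because a representation of an $n$-vertex graph can be given by $O((k+1)n)$ coordinate ranks. For $k=0$, hardness is Lemma~\ref{lem:ladder}. For $k\ge1$, map $\Phi$ to $G_\Phi^{(k)}$, together with the $B_{k+1}$-VPG representation that Lemma~\ref{lem:pin}(a) produces from the folded ladder. If $\Phi$ is satisfiable, then $G_\Phi^{(k)}$ is in $B_k$-VPG by parts (a) of the two lemmas. The converse follows from parts (b).
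\qed\end{proof}

\section{Concluding Remarks}

We have reproved the hardness and separation theorems of~\cite{noodles}. Lemma~\ref{lem:ladder}, applied to an unsatisfiable formula, also recovers their result that some $B_1$-VPG graph is not a segment graph. We have not reproved their theorem that segment graphs with three slopes can require arbitrarily many bends, which plays no role in the hardness result.

It is asked in~\cite{noodles} whether the hierarchy is strict on chordal graphs, and it was shown in~\cite{split} that infinitely many of its inclusions are strict on split graphs. The staircases give a split graph in $B_k$-VPG but not in $B_{k-1}$-VPG for every $k\ge2$. Repeat the construction of $S_k$ with $N=12k+14$, write $z_i=2Ni+2a_i$, and keep only the $\binom N2N^{k-2}$ staircases with $a_1=a_0+a_2$. Given two of them, $P_z$ and $P_{z'}$, there is an $i\in\{0,1\}$ for which $z'_i-z_i$ and $z'_{i+1}-z_{i+1}$ do not have opposite signs. If, say, both are nonnegative, then segment $i+1$ of $P_z$ meets segment $i$ of $P_{z'}$. So the staircases form a clique, while the marks are independent. In any representation, at most $6(k+1)N<\binom N2$ pairs of marks see each other, and each pair is met by at most $N^{k-2}$ staircases. As in Theorem~\ref{thm:stairs}, some staircase then needs $k+1$ segments.

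The graphs in our reduction contain long induced cycles, so the proof leaves open whether Theorem~\ref{thm:main} holds for chordal inputs when $k\ge1$.

\end{document}
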